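\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L^\omega}
\newcommand{\En}{\mathcal E}
\newcommand{\uL}{\underline L}
\newcommand{\ee}{{\rm e}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title[Optimal oscillation decay]{Optimal oscillation decay for non-uniformly parabolic equations and the random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the finite-difference equation $\mu\,\partial_tu=\LL u$ on $\Z^d$ with degenerate and unbounded conductances $\omega$. For $\mu\equiv1$, Bella and Sch\"affner proved that the oscillation of solutions decays by a factor $\theta<1$ depending on $\|\omega\|_{L^p}$ and $\|\omega^{-1}\|_{L^q}$. We show that for the best such factor $\log\frac1{1-\theta}$ grows like $\|\omega\|_{L^p}+\|\omega^{-1}\|_{L^q}$, as in the uniformly elliptic case. The estimate extends to speed measures $\mu\in L^r$, without any summability of $\mu^{-1}$, and we find the exact set of exponents $(p,q,r)$ for which it holds, critical cases included. Assuming only first moments, we prove that parabolic oscillation decay is equivalent to elliptic oscillation decay together with a diffusive bound on mean exit times. Consequences are a parabolic Harnack inequality with optimal constant and a local limit theorem for general speed measures.
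\end{abstract}

\maketitle

\section{Introduction}

If $a$ is symmetric and $\lambda\le a\le\Lambda$, a solution of
\[
\partial_tu-\nabla\cdot a\nabla u=0
\]
loses a fixed fraction of its oscillation when it is restricted from a parabolic cylinder to a smaller one. By the work of Moser \cite{M71}, this fraction is at least $\exp(-C(\Lambda+\lambda^{-1}))$. In the random conductance model one controls only an $L^p$-average of the coefficients and an $L^q$-average of their inverses. Oscillation decay was obtained for $\frac1p+\frac1q<\frac2d$ in \cite{ADS16,ACS21,AT21}. For the variable speed walk, Bella and Sch\"affner \cite[Theorem~1]{BS22} reached the range $p>1$, $q>\frac d2$, $\frac1p+\frac1q<\frac2{d-1}$. Their theorem leaves open the true size of the decay, its validity on the boundary of the range, and its extension to other speed measures, which is asked for in \cite[Remark~1]{BS22}. We settle these three points and go beyond moment conditions:
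\begin{enumerate}[(A)]
\item (sharp form) We prove the oscillation decay with Moser's constant, for general speed measures. The constant is optimal, and the decay fails for all exponents that we do not cover.
\item (characterization) Under first moment bounds, we give a necessary and sufficient condition for the oscillation decay.
\item (random part) We deduce a local limit theorem for general speed measures.
\end{enumerate}

\subsection{Setting and main deterministic results}

Let $d\ge2$ and let $\mathbb B^d$ be the set of nearest-neighbor bonds of $\Z^d$. We are given conductances $\omega:\mathbb B^d\to(0,\infty)$ and a speed measure $\mu:\Z^d\to(0,\infty)$, both independent of time, and study
\begin{equation}\label{eq}
\mu\,\partial_tu-\LL u=0,\qquad \LL u(x):=\sum_{y\sim x}\omega(\{x,y\})(u(y)-u(x)).
\end{equation}
Write $B(\rho):=[-\rho,\rho]^d\cap\Z^d$ and $Q(\rho):=[-\rho^2,0]\times B(\rho)$. A continuous function on $I\times B(n)$ is \emph{caloric} if it solves \eqref{eq} in $I\times B(n-1)$. A time-independent caloric function is \emph{harmonic} in $B(n)$.

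Let $X$ be the Markov chain with generator $\mu^{-1}\LL$, let ${\bf P}_x$ be its law when started at $x$, and let $\tau_D$ be its exit time from $D$. The heat kernel and the killed heat kernel are
\[
p_t(x,y):=\frac{{\bf P}_x[X_t=y]}{\mu(y)},\qquad p^D_t(x,y):=\frac{{\bf P}_x[X_t=y,\ t<\tau_D]}{\mu(y)}.
\]
We call $p,q,r\in(0,\infty]$ \emph{admissible} if
\begin{equation}\label{adm}
p\ge1,\qquad \frac1p+\frac1q<\frac2{d-1},\qquad \frac1q+\frac1r<\frac2d.
\end{equation}
For given $n$, and with $\uL^p$ denoting averaged norms, we set
\begin{equation}\label{ARM}
A:=\|\omega\|_{\uL^p(B(n))},\quad R:=\|\omega^{-1}\|_{\uL^q(B(n))},\quad M:=\|\mu\|_{\uL^r(B(n))},\quad m:=\|\mu\|_{\uL^1(B(n/4))},\quad \Theta:=\frac Am+RM.
\end{equation}
For $\mu\equiv1$ this reads $\Theta=\|\omega\|_{\uL^p(B(n))}+\|\omega^{-1}\|_{\uL^q(B(n))}$.

\begin{theorem}[Optimal parabolic oscillation decay]\label{T:osc}
Let $d\ge2$ and let $p,q,r$ be admissible. There is $C=C(d,p,q,r)$ such that for all $\omega,\mu$, all integers $n\ge8$ and every $u$ caloric in $Q(n)$,
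\begin{equation}\label{osc}
\osc(u,Q(\tfrac n2))\le\bigl(1-e^{-C\Theta}\bigr)\osc(u,Q(n)).
\end{equation}
Moreover, for all $t>0$ and $x,y\in B(\frac n2)$,
\begin{equation}\label{hk}
p_t^{B(n-1)}(x,y)\ge\frac1{\mu(B(\frac n2))}\exp\biggl(-C\Bigl(\frac Am\,\frac t{n^2}+RM\,\frac{n^2}t\Bigr)\biggr).
\end{equation}
\end{theorem}

Apart from the value of $C$, neither the constant nor the range in \eqref{osc} can be improved. This remains so for the smaller inner cylinder $Q(\frac n8)$ used in \cite{BS22}.

\begin{theorem}[Optimality]\label{T:opt}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item There are $c,C>0$ depending only on $d$ with the following property. Let $a>0$, $\omega\equiv a$ and $\mu\equiv1$, so that $\Theta=a+a^{-1}$. For all large $n$ there is a non-constant $u$, caloric in $Q(n)$, with
\[
\osc(u,Q(\tfrac n8))\ge(1-Ce^{-c\Theta})\osc(u,Q(n)).
\]
\item Suppose that $p,q,r\in(0,\infty]$ are not admissible. There is $L=L(d,p,q,r)$ such that for every $\varepsilon>0$ there exist arbitrarily large $n$, coefficients $\omega$ and $\mu\ge1$ with $A,R,M\le L$, and $u$ caloric in $Q(n)$ with
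\[
\osc(u,Q(\tfrac n8))>(1-\varepsilon)\osc(u,Q(n)).
\]
If $r=\infty$, one can take $\mu\equiv1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\mu\equiv1$ and $r=\infty$, the range \eqref{adm} is that of \cite{BS22} together with the case $d=2$, $p=1$. In terms of $\Theta$, the proof in \cite{BS22} (see Theorem~6 there) gives \eqref{osc} on $Q(\frac n8)$ with $\Theta^\kappa$ in place of $\Theta$. The power $\kappa$ exceeds $d+2$ and diverges at the boundary of the range. For general $\mu$, the hypotheses of Andres and Taylor \cite{AT21} imply, by H\"older's inequality, bounds on $A,R,M$ for exponents with $\frac1p+\frac1q<\frac2d$ and $r\ge p$. They also include a bound on $\|\mu^{-1}\|_{\uL^1}$.

For elliptic equations in $\R^d$, the Harnack constant $\exp(C\sqrt{AR})$ of Bombieri and Giusti \cite{BG72} was recently obtained for $\frac1p+\frac1q<\frac2d$ in \cite{AADKM} and for $\frac1p+\frac1q<\frac2{d-1}$, $d\ge3$, in \cite{AAKT}. The latter paper also shows that local boundedness and the Harnack inequality fail when $\frac1p+\frac1q=\frac2{d-1}$ and $p,q\in(1,\infty)$. Our examples on this line are different. They are harmonic, include infinite exponents, and rule out oscillation decay, which is a weaker property than the Harnack inequality.
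\end{remark}

\begin{corollary}[Parabolic Harnack inequality]\label{C:harnack}
Let $\mu\equiv1$, $p>1$, $q>\frac d2$ and $\frac1p+\frac1q<\frac2{d-1}$. There is $C=C(d,p,q)$ such that for $n\ge8$ and every $u>0$ caloric in $Q(n)$,
\[
\max_{[-\frac34n^2,-\frac12n^2]\times B(\frac n4)}u\ \le\ e^{C(A+R)}\min_{[-\frac14n^2,0]\times B(\frac n4)}u .
\]
\end{corollary}

A Harnack inequality with constant $C_H$ gives oscillation decay with factor $1-C_H^{-1}$. Hence this constant is optimal too, by Theorem~\ref{T:opt}(i).

Outside the range \eqref{adm}, the norms of the coefficients no longer decide whether the oscillation decays. The next result identifies what does.

\begin{theorem}[Characterization under first moments]\label{T:char}
Let $d\ge2$. Suppose that $\|\omega\|_{\uL^1(B(n))}$, $\|\omega^{-1}\|_{\uL^1(B(n))}$, $\|\mu\|_{\uL^1(B(n))}$ and $1/\|\mu\|_{\uL^1(B(n))}$ are bounded in $n\ge1$. The following are equivalent.
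\begin{itemize}
\item[\rm(P)] There are an integer $k\ge2$ and $\gamma\in(0,1)$ such that $\osc(u,Q(n))\le(1-\gamma)\osc(u,Q(kn))$ for all $n\ge1$ and all $u$ caloric in $Q(kn)$.
\item[\rm(E)] There are an integer $k\ge2$ and $\gamma\in(0,1)$ such that for all $n\ge1$
\begin{equation}\label{eosc}
\osc(u,B(n))\le(1-\gamma)\osc(u,B(kn))\qquad\text{for all $u$ harmonic in $B(kn)$},
\end{equation}
and in addition $\sup_{n\ge1}\max_xn^{-2}\,{\bf E}_x[\tau_{B(n)}]<\infty$.
\end{itemize}
\end{theorem}

Equivalences of this kind are classical when the hypotheses hold uniformly on all balls, see \cite{HSC01,GT02}. Degenerate conductances do not allow this, because small balls away from the origin may be arbitrarily bad. Our proof of (E)$\Rightarrow$(P) works at a single scale, see Proposition~\ref{P:onescale}. It also shows that the planar critical case, which contains $p=q=1$ and $\mu\equiv1$, can be recovered by making the cylinder taller.

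\begin{corollary}[The critical case in two dimensions]\label{C:2d}
Let $d=2$, $q\in[1,\infty)$, $\frac1q+\frac1r=1$ and $L\ge1$. There are $N\ge1$ and $\gamma>0$, depending only on $q$ and $L$, with the following property. If $n\ge1$ and
\[
\|\omega\|_{\uL^1(B(10n))},\ \|\omega^{-1}\|_{\uL^q(B(10n))},\ \|\mu\|_{\uL^r(B(10n))},\ 1/\|\mu\|_{\uL^1(B(n))}\ \le L,
\]
then $\osc(u,Q(n))\le(1-\gamma)\osc(u,Q')$ for all $u$ caloric in $Q':=[-Nn^2,0]\times B(10n)$.
\end{corollary}

\begin{remark}[Method]
Theorems~\ref{T:osc} and \ref{T:char} are proved without any parabolic iteration. The main tool is Proposition~\ref{P:transfer}, valid for any finite reversible chain with killing, which turns a lower bound for the resolvent on one set into a lower bound for the heat kernel on that set. It is a local relative of the comparisons between mixing times and hitting times of large sets in \cite{A82,O12,PS15,BHP17}. An obstacle problem (Lemma~\ref{L:barrier}) takes over the role that a maximal inequality plays in \cite{BHP17}. The resolvent is estimated by a De Giorgi iteration for $\log u$, in which we use the idea of Bella and Sch\"affner \cite{BS21,BS20} to adapt the cut-off function and apply Sobolev's inequality on spheres. The argument is spectral, and we make no claim about time-dependent conductances.
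\end{remark}

\subsection{Local limit theorem}

\begin{assumption}\label{ass}
The law $\mathbb P$ of $\omega$ is stationary and ergodic under lattice shifts, and $\mu$ is a shift-covariant function of $\omega$. For every bond $\ee$, the variables $\omega(\ee)$, $\omega(\ee)^{-1}$ and $\mu(0)$ lie in $L^p(\mathbb P)$, $L^q(\mathbb P)$ and $L^r(\mathbb P)$, respectively. Either $p,q,r$ are admissible, or $d=2$, $p=1$, $q\in[1,\infty)$ and $\frac1q+\frac1r=1$.
\end{assumption}

Under Assumption~\ref{ass} the quenched invariance principle holds: for almost every $\omega$, the process $(n^{-1}X_{n^2t})_{t\ge0}$ converges in law under ${\bf P}_0$ to a Brownian motion with deterministic, non-degenerate covariance. For $\mu\equiv1$ this is \cite[Theorem~2]{BS20} if $d\ge3$ and \cite{Bi11} if $d=2$. It passes to general $\mu$ by a time change, see \cite[Section~6.2]{ABDH13} and \cite[Remark~3.4]{An25}. Let $k_t$ be the density of the limit at time $t$.

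\begin{theorem}[Quenched local limit theorem]\label{T:llt}
Under Assumption~\ref{ass}, almost surely
\[
n^dp_{n^2t}(0,\lfloor nx\rfloor)\to\frac{k_t(x)}{\mathbb E[\mu(0)]}\qquad\text{as $n\to\infty$, locally uniformly in }(t,x)\in(0,\infty)\times\R^d .
\]
\end{theorem}

This contains the quenched local limit theorems for static conductances on $\Z^d$ in \cite{ADS16,AT21,BS22}.

\subsection{Notation}
\begin{itemize}
\item (Sets and norms) $|x|$ is the maximum norm and $B(x,\rho):=x+B(\rho)$. For finite $U\subset\Z^d$, $|U|$ is its cardinality and $\mu(U):=\sum_U\mu$. We set $\|f\|_{\uL^a(U)}:=(|U|^{-1}\sum_U|f|^a)^{1/a}$, with the maximum if $a=\infty$. For functions of bonds the average runs over the bonds contained in $U$. The conjugate exponent of $a$ is $a'$, and $\osc(u,U):=\max_Uu-\min_Uu$.
\item (Energies) For $\ee=\{x,x+e_i\}$ let $\nabla f(\ee):=f(x+e_i)-f(x)$. We set $\En_U(f):=\sum_{\ee\subset U}\omega(\ee)(\nabla f(\ee))^2$ and $\En:=\En_{\Z^d}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ without index refer to $\ell^2(\mu)$.
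\item (Semigroups) Functions on a finite set $D$ are extended by zero. The operator $H:=-\mu^{-1}\LL$ is self-adjoint and positive definite on $\ell^2(D,\mu)$, and $\langle f,Hf\rangle=\En(f)$. The semigroup $P_t:=e^{-tH}$ is sub-Markovian, with kernel $p_t^D$ with respect to $\mu$. For $\alpha\ge0$ the resolvent $G_\alpha:=(H+\alpha)^{-1}=\int_0^\infty e^{-\alpha t}P_t\,dt$ has a symmetric kernel $g_\alpha\ge0$ with respect to $\mu$. It satisfies $(\alpha\mu-\LL)g_\alpha(\cdot,y)=\one_{\{y\}}$ in $D$. Note that $G_01(x)={\bf E}_x[\tau_D]$ and $\alpha G_\alpha1\le1$.
\item (Constants) Unless stated otherwise, $C$ and the constants hidden in $\lesssim$ depend only on $d,p,q,r$.
\end{itemize}

\section{Parabolic regularity}

\subsection{Auxiliary results}

Let $\square$ be a $j$-dimensional lattice cube of side length $l\ge1$, and let $1\le s\le a\le\infty$ with $\frac1s-\frac1j<\frac1a$. The Sobolev--Poincar\'e inequality states that
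\begin{equation}\label{sob}
\|f-(f)_\square\|_{\uL^a(\square)}\le C(j,s,a)\,l\,\|\nabla f\|_{\uL^s(\square)},
\end{equation}
where $(f)_\square$ is the mean of $f$. It follows from its continuum version by multilinear interpolation. If $f$ vanishes on a fixed proportion of $\square$, the mean may be omitted at the cost of a larger constant. We combine \eqref{sob} with H\"older's inequality
\begin{equation}\label{holder}
\|\nabla f\|^2_{\uL^s(\square)}\le\|\omega^{-1}\|_{\uL^q(\square)}\|\sqrt\omega\,\nabla f\|_{\uL^2(\square)}^2,\qquad \frac1s=\frac12+\frac1{2q}.
\end{equation}

In this subsection and the next, $\emptyset\ne K\subset D\subset\Z^d$ are arbitrary finite sets and $\alpha\ge0$.

\begin{lemma}[Logarithmic Caccioppoli inequality]\label{L:log}
Let $u:\Z^d\to(0,\infty)$ satisfy $\LL u\le\alpha\mu u$ in $D$. Let $w:=-\log u$, $k\in\R$ and $F:=\{w>k\}$. If $\eta:\Z^d\to[0,1]$ vanishes outside $D$ and equals $1$ on $U$, then
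\[
\En_U((w-k)_+)\le\sum_{\ee\cap F\ne\emptyset}\omega(\ee)(\nabla\eta(\ee))^2+\alpha\sum_F\mu\eta^2 .
\]
\end{lemma}

\begin{proof}
The function $\tilde u:=\min\{u,e^{-k}\}$ satisfies $\LL\tilde u\le\alpha\mu\one_F\tilde u$ in $D$. Multiply by $\eta^2/\tilde u$ and sum. Writing $z:=(\tilde u(y)/\tilde u(x))^{1/2}$ for a bond $\ee=\{x,y\}$, we get
\[
\sum_{\ee=\{x,y\}}\omega(\ee)\Bigl[\bigl(z\eta(x)-z^{-1}\eta(y)\bigr)^2-\bigl(\eta(x)-\eta(y)\bigr)^2\Bigr]\le\alpha\sum_F\mu\eta^2 .
\]
The bracket is always at least $-(\nabla\eta)^2$, and it vanishes if $\ee\cap F=\emptyset$. For $\ee\subset U$ it equals $(z-z^{-1})^2\ge(2\log z)^2=(\nabla(w-k)_+)^2$.
\end{proof}

We say that the \emph{weak Harnack property} ${\rm W}(\gamma)$ holds if every $u:\Z^d\to[0,\infty)$ with
\begin{equation}\label{W}
\LL u\le\alpha\mu u\ \text{ in }D\qquad\text{and}\qquad|\{x\in K:u(x)\ge1\}|\ge\tfrac14|K|
\end{equation}
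satisfies $u\ge\gamma$ on $K$. Since \eqref{W} is preserved by adding a positive constant, it is enough to check this for $u>0$.

\begin{lemma}\label{L:green}
Assume ${\rm W}(\gamma)$. Let $\eta$ vanish outside $D$ and equal $1$ on $K$, and set $\Gamma:=\En(\eta)+\alpha\|\eta\|^2$. Then $g_\alpha\ge\gamma^2/(4\Gamma)$ on $K\times K$.
\end{lemma}

\begin{proof}
For $F\subset K$ let $u_F:=\sum_{z\in F}g_\alpha(\cdot,z)$, which solves $(\alpha\mu-\LL)u_F=\one_F$ in $D$. Testing with $\eta$ and with $u_F$, and using the Cauchy--Schwarz inequality for the form $\En+\alpha\|\cdot\|^2$, we find $|F|^2\le\Gamma\sum_Fu_F$.

Put $a:=|K|/(4\Gamma)$ and $F':=\{x\in F:u_F(x)<a\}$. Since $u_{F'}\le u_F$, the last inequality applied to $F'$ gives $|F'|\le\Gamma a=\frac14|K|$. Thus ${\rm W}(\gamma)$ yields
\[
u_F\ge\gamma a\ \text{ on }K\qquad\text{whenever }|F|\ge\tfrac12|K|.
\]
Fix $y\in K$. The set $F=\{z\in K:g_\alpha(y,z)<\gamma a/|K|\}$ has $u_F(y)<\gamma a$, so $|F|<\frac12|K|$. By symmetry, $g_\alpha(\cdot,y)\ge\gamma/(4\Gamma)$ on at least half of $K$. A second application of ${\rm W}(\gamma)$ finishes the proof.
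\end{proof}

\subsection{From the resolvent to the heat kernel}

A resolvent bound controls only a time average of $P_tf$. To control $P_tf$ at a given time, we place below it a function whose evolution is monotone up to an exponential factor.

\begin{lemma}\label{L:barrier}
Let $\psi:D\to[0,\infty)$ and $\lambda>0$ satisfy $\En(\psi)\le\frac\lambda2\|\psi\|^2$. There is $\phi$ with $0\le\phi\le\psi$ and $\|\phi\|^2\ge\frac12\|\psi\|^2$ such that $t\mapsto e^{\lambda t}P_t\phi(x)$ is non-decreasing for every $x\in D$.
\end{lemma}

\begin{proof}
Let $\phi$ minimize $J(f):=\En(f)-\lambda\|f\|^2$ over the compact set $\{0\le f\le\psi\}$. Then
\[
-\lambda\|\phi\|^2\le J(\phi)\le J(\psi)\le-\tfrac\lambda2\|\psi\|^2 .
\]
If $\phi(x)>0$, we may lower the value at $x$, and minimality gives $H\phi(x)\le\lambda\phi(x)$. If $\phi(x)=0$, the same inequality follows from $\phi\ge0$. Hence $\frac d{dt}e^{\lambda t}P_t\phi=e^{\lambda t}P_t(\lambda\phi-H\phi)\ge0$.
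\end{proof}

\begin{proposition}\label{P:transfer}
Let $T,s>0$ and $\kappa\in(0,\frac12]$ be such that
\begin{equation}\label{abc}
{\rm(a)}\ \ G_\alpha1\le T\text{ on }D,\qquad{\rm(b)}\ \ \mu(K)g_\alpha\ge\kappa T\text{ on }K\times K,\qquad{\rm(c)}\ \ \|P_s\one_K\|^2\ge\kappa\mu(K).
\end{equation}
Then
\[
\mu(K)\,p_t^D(x,y)\ge\kappa^{6t/s}\qquad\text{for all }x,y\in K\text{ and }t\ge4s+16T\log\tfrac1\kappa .
\]
Moreover, {\rm(a)} and {\rm(b)} imply $\|P_s\one_K\|^2\ge\frac\kappa2\mu(K)$ for $s=\frac14\kappa T$.
\end{proposition}

\begin{proof}
Multiplying $\omega$ and $\mu$ by the same constant, we may assume $\mu(K)=1$. By (a) and Schur's test, $G_\alpha$ has norm at most $T$ on $\ell^2(D,\mu)$. The last assertion therefore follows from
\[
\kappa T\le\langle\one_K,G_\alpha\one_K\rangle\le2s+\langle P_s\one_K,G_\alpha P_s\one_K\rangle\le2s+T\|P_s\one_K\|^2 .
\]
For the main assertion set $b:=\log\frac1\kappa$ and $\lambda:=5b/s$. In Steps~1 and 2 we fix $F\subset K$ with $\mu(F)\ge\frac12$.

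\step1 We claim that there is $\varphi$ such that $e^{\lambda t}P_t\varphi$ is non-decreasing in $t$ and
\begin{equation}\label{varphi}
0\le\varphi\le P_{2s}\one_F,\qquad\langle\varphi,\one_K\rangle\ge\kappa^6 .
\end{equation}
Let $\psi:=P_s\one_F$. By (b), $G_\alpha\one_F\ge\kappa^2T\one_K$. Hence
\[
T\|\psi\|\ge\|G_\alpha\psi\|=\|P_sG_\alpha\one_F\|\ge\kappa^2T\|P_s\one_K\|,
\]
and (c) gives $\|\psi\|^2\ge\kappa^5$. By the spectral theorem, $\Psi(t):=\log\|P_t\one_F\|^2$ is convex. As $\Psi(0)\le0$,
\[
-\frac{2\En(\psi)}{\|\psi\|^2}=\Psi'(s)\ge\frac{\Psi(s)-\Psi(0)}s\ge-\lambda .
\]
Take $\phi$ from Lemma~\ref{L:barrier} and put $\varphi:=P_s\phi$. This function inherits the monotonicity, satisfies $0\le\varphi\le P_s\psi$, and
\[
\langle\varphi,\one_K\rangle\ge\langle P_s\phi,\one_F\rangle=\langle\phi,\psi\rangle\ge\|\phi\|^2\ge\tfrac12\kappa^5\ge\kappa^6 .
\]

\step2 We claim that
\begin{equation}\label{sets}
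P_t\one_F\ge\kappa^{6t/s}\quad\text{on }K\qquad\text{for all }t\ge2s+8bT .
\end{equation}
Let $h:=G_\alpha1$. By (a), $\frac d{dt}e^{-\alpha t}P_th=-e^{-\alpha t}P_t1\le-T^{-1}e^{-\alpha t}P_th$, so that $e^{-\alpha t}P_th\le Te^{-t/T}$. Put $t_0:=8bT$. Using (b), \eqref{varphi}, $\varphi\le1$ and the monotonicity, we obtain on $K$
\[
\kappa^7T\le G_\alpha\varphi=\int_0^{t_0}e^{-\alpha t}P_t\varphi\,dt+e^{-\alpha t_0}P_{t_0}G_\alpha\varphi\le t_0\,e^{\lambda t_0}P_{t_0}\varphi+\kappa^8T .
\]
Since $\kappa\le\frac12$ and $8b\le\kappa^{-4}$, this gives $e^{\lambda t_0}P_{t_0}\varphi\ge\kappa^8/(8b)\ge\kappa^{12}$ on $K$. For $t\ge2s+t_0$ it follows that, on $K$,
\[
P_t\one_F\ge P_{t-2s}\varphi\ge\kappa^{12}e^{-\lambda(t-2s)}=\kappa^{2+5t/s}\ge\kappa^{6t/s}.
\]

\step3 Conclusion. Let $t\ge2s+8bT$, $x,y\in K$ and $F_y:=\{z\in K:p^D_t(y,z)\ge\kappa^{6t/s}\}$. We have $P_t\one_{K\setminus F_y}(y)<\kappa^{6t/s}$, so \eqref{sets} forces $\mu(K\setminus F_y)<\frac12$. Thus \eqref{sets} applies to $F_y$, and by symmetry of the kernel
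\[
p^D_{2t}(x,y)\ge\sum_{z\in F_y}p_t^D(x,z)p_t^D(z,y)\mu(z)\ge\kappa^{6t/s}P_t\one_{F_y}(x)\ge\kappa^{12t/s}.\qedhere
\]
\end{proof}

\subsection{Weak Harnack inequality for the resolvent equation}

The right-hand side in Lemma~\ref{L:log} involves the level set of $w$ but not the size of $w$. This allows us to scale the norms of the coefficients out of the iteration, and is the source of the square root below.

\begin{proposition}\label{P:weak}
Let $p,q,r$ be admissible, $n\ge8$, $\alpha\ge0$, $K=B(\frac n2)$ and $D=B(n-1)$. Then ${\rm W}(e^{-C\ell})$ holds with
\[
\ell:=\sqrt{R\,(A+\alpha n^2M)} .
\]
\end{proposition}

\begin{proof}
Let $s$ be as in \eqref{holder}. The two strict inequalities in \eqref{adm} allow us to fix $\chi=\chi(d,p,q,r)>1$ with
\[
\frac1s-\frac1{d-1}<\frac1{2\chi p'},\qquad\frac1s-\frac1d<\frac1{2\chi r'} .
\]
This includes the case $d=2$, $p=1$, where $p'=\infty$ and $s>1$. Set $\mathcal N_U(f):=Rn^2\En_U(f)+\sum_Uf^2$. In Steps~1 and 2, $\rho$ and $\sigma$ are integers with $\frac n4\le\rho<\sigma\le n$, and $\delta:=(\sigma-\rho)/n$.

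\step1 Choice of the cut-off. Let $f\ge0$ and $Y:=n^{-d}\mathcal N_{B(\sigma)}(f)$. By \eqref{sob} and \eqref{holder},
\begin{equation}\label{bulk}
\|f^{2\chi}\|_{\uL^{r'}(B(\sigma))}\lesssim Y^\chi .
\end{equation}
We claim that there is $\eta:\Z^d\to[0,1]$, equal to $1$ on $B(\rho)$ and to $0$ outside $B(\sigma-1)$, such that
\begin{equation}\label{cut}
\sum_{\ee=\{x,y\}}\omega(\ee)(\nabla\eta(\ee))^2\bigl(f(x)^{2\chi}+f(y)^{2\chi}\bigr)\lesssim\delta^{-2-2\chi}An^{d-2}Y^\chi .
\end{equation}
For $\rho\le j<\sigma$ let $U_j:=\{x:|x|\in\{j,j+1\}\}$. The numbers of vertices and of bonds of $U_j$ are comparable to $n^{d-1}$, and every vertex or bond lies in at most two of these sets. By Markov's inequality there is a set $\mathcal J$ of at least $\frac12\delta n$ indices $j$ for which
\[
\|\omega\|_{\uL^p(U_j)}\lesssim\delta^{-1}A,\qquad\|\omega^{-1}\|_{\uL^q(U_j)}\lesssim\delta^{-1}R,\qquad n^{1-d}\mathcal N_{U_j}(f)\lesssim\delta^{-1}Y .
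\]
Each $U_j$ is the union of $4d$ cubes of dimension $d-1$. Applying \eqref{sob} and \eqref{holder} on these cubes gives $\|f\|^2_{\uL^{2\chi p'}(U_j)}\lesssim\delta^{-2}Y$ for $j\in\mathcal J$. By H\"older's inequality,
\[
\sum_{\ee=\{x,y\}\subset U_j}\omega(\ee)\bigl(f(x)^{2\chi}+f(y)^{2\chi}\bigr)\lesssim n^{d-1}\delta^{-1-2\chi}AY^\chi\qquad(j\in\mathcal J).
\]
Take $\eta(x):=|\{j\in\mathcal J:j\ge|x|\}|/|\mathcal J|$. Its gradient is bounded by $1/|\mathcal J|$ and is supported on the bonds of the sets $U_j$, $j\in\mathcal J$. Summing over $\mathcal J$ gives \eqref{cut}.

\step2 One-step improvement. Let $u>0$ satisfy \eqref{W}. For $L\ge1$ to be chosen, set
\[
v:=-\frac{\log u}{L\ell},\qquad Y(k,\rho):=n^{-d}\mathcal N_{B(\rho)}((v-k)_+).
\]
We claim that for $k\ge0$ and $0<h\le1$, with a constant independent of $L$,
\begin{equation}\label{onestep}
Y(k+h,\rho)\lesssim h^{-2\chi}\delta^{-2-2\chi}\,Y(k,\sigma)^\chi .
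\end{equation}
Let $f:=(v-k)_+$, so that $\one_{\{v>k+h\}}\le(f/h)^{2\chi}$. We apply Lemma~\ref{L:log} at the level $L\ell(k+h)$ with the cut-off from Step~1. By \eqref{cut}, \eqref{bulk} and H\"older's inequality,
\[
L^2\ell^2\,\En_{B(\rho)}((v-k-h)_+)\lesssim h^{-2\chi}\bigl(\delta^{-2-2\chi}An^{d-2}+\alpha Mn^d\bigr)Y(k,\sigma)^\chi .
\]
By the definition of $\ell$, this bounds the energy part of $Y(k+h,\rho)$ as required. For the other part use $(v-k-h)_+^2\le h^{2-2\chi}f^{2\chi}$ and \eqref{bulk}.

\step3 Iteration. Let $J$ be the integer with $\frac n8<2^J\le\frac n4$. For $0\le j\le J$ put
\[
\rho_j:=\lfloor\tfrac n2\rfloor+2^{J-j},\qquad k_j:=1-2^{-j},\qquad Y_j:=Y(k_j,\rho_j).
\]
By \eqref{onestep}, $Y_{j+1}\le C_0^{j+1}Y_j^\chi$ for $j<J$, with $C_0=C_0(d,p,q,r)$.

Since $\rho_0\le\frac34n$, Lemma~\ref{L:log} with a cut-off of slope at most $4/n$ gives $Rn^{2-d}\En_{B(\rho_0)}(v_+)\lesssim L^{-2}$. By \eqref{W}, $v_+$ vanishes on a fixed proportion of $B(\rho_0)$. Hence \eqref{sob} with $a=2$ and \eqref{holder} yield $Y_0\lesssim L^{-2}$.

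Let $C_1:=\max\{2^d,C_0^{1/(\chi-1)}\}$ and fix $\varepsilon\in(0,1]$ with $C_0C_1\varepsilon^{\chi-1}\le1$. Choose $L=L(d,p,q,r)$ so that $Y_0\le\varepsilon$. By induction $Y_j\le\varepsilon C_1^{-j}$. Therefore
\[
\sum_K(v-1)_+^2\le n^dY_J\le n^d2^{-dJ}\le8^d,
\]
and $-\log u\le(1+8^{d/2})L\ell$ on $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:osc} and Corollary~\ref{C:harnack}}

Let $K\subset D=B(n-1)$ and suppose that $\mu(K)p^D_{t_2-t_1}\ge\gamma$ on $K\times K$. If $u\ge0$ is caloric in $[t_1,t_2]\times B(n)$, the maximum principle gives
\begin{equation}\label{doeblin}
u(t_2,x)\ge P_{t_2-t_1}u(t_1,\cdot)(x)\ge\frac\gamma{\mu(K)}\sum_{y\in K}u(t_1,y)\mu(y)\qquad\text{for }x\in K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:osc}]
Let $K=B(\frac n2)$ and $D=B(n-1)$.

\step1 Reduction. Assume \eqref{hk} and normalize $0\le u\le1$ on $Q(n)$. Let $\bar u$ be the $\mu$-average of $u(-n^2,\cdot)$ over $K$. Applying \eqref{doeblin} to $u$ and $1-u$ with $t_1=-n^2$, we get $\gamma\bar u\le u\le1-\gamma(1-\bar u)$ on $Q(\frac n2)$ with $\gamma=e^{-C\Theta}$. This is \eqref{osc}.

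Replacing $\mu$ by $n^2t^{-1}\mu$, we see that it suffices to prove \eqref{hk} for $t=n^2$. We have $AR\ge1$, $m\lesssim M$ and $\Theta^2\ge4ARM/m$. Consequently
\begin{equation}\label{theta}
\Theta\gtrsim1,\qquad AR\lesssim\Theta^2,\qquad M/m\le\Theta^2 .
\end{equation}

\step2 Verification of \eqref{abc}. For $\beta\ge1$ to be chosen, let
\[
\alpha:=\beta\Theta n^{-2},\qquad T:=\alpha^{-1},\qquad s:=\tfrac18n^2 .
\]
The constants in this step do not depend on $\beta$. Condition (a) holds since $\alpha G_\alpha1\le1$.

By \eqref{theta}, $\ell^2=AR+\beta\Theta RM\lesssim\beta\Theta^2$. In Lemma~\ref{L:green} a linear cut-off gives $\Gamma\lesssim n^{d-2}(A+\beta\Theta M)$. Together with Proposition~\ref{P:weak}, $\mu(K)\gtrsim mn^d$ and $A\le\Theta m$, this shows that on $K\times K$
\[
\frac{\mu(K)g_\alpha}T\gtrsim e^{-C\sqrt\beta\,\Theta}\frac{\beta\Theta m}{A+\beta\Theta M}\ge\frac{e^{-C\sqrt\beta\,\Theta}}{1+\Theta^2}.
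\]

For (c), take $0\le\eta\le\one_K$ with $\eta=1$ on $B(\frac n4)$ and $|\nabla\eta|\le4/n$. Then $\|\eta\|^2\gtrsim mn^d\gtrsim\Theta^{-2}\mu(K)$ and $\En(\eta)\lesssim An^{d-2}$. Jensen's inequality for the spectral measure of $\eta$ gives
\[
\|P_s\one_K\|^2\ge\|P_s\eta\|^2\ge\|\eta\|^2\exp\Bigl(-\frac{2s\En(\eta)}{\|\eta\|^2}\Bigr)\gtrsim\Theta^{-2}e^{-C\Theta}\mu(K).
\]
As $\Theta\gtrsim1$, \eqref{abc} holds with $\kappa=\exp(-C_2\sqrt\beta\,\Theta)\le\frac12$ for some $C_2=C_2(d,p,q,r)\ge1$.

\step3 Conclusion. We have $16T\log\frac1\kappa=16C_2\beta^{-1/2}n^2$, which equals $\frac12n^2$ for $\beta:=(32C_2)^2$. Proposition~\ref{P:transfer} then applies at $t=n^2$ and gives $\mu(K)p^D_{n^2}\ge\kappa^{48}=e^{-C\Theta}$ on $K\times K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:harnack}]
Since averaged norms increase with the exponent, we may assume $p,q<\infty$. We use the following consequence of \cite[Theorem~5]{BS22}. If $u>0$ solves \eqref{eq} with $\mu\equiv1$ at all points of $\tilde Q=[t_0-\rho^2,t_0]\times B(x_0,\rho)$ and $\rho\ge2^{20}$, then
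\begin{equation}\label{locbd}
u(t_0,x_0)^2\le C\bigl(1+\|\omega\|_{\uL^p(B(x_0,\rho))}+\|\omega^{-1}\|_{\uL^q(B(x_0,\rho))}\bigr)^C\|u\|^2_{\uL^2(\tilde Q)},
\end{equation}
where the last norm is averaged in space and time. For $B(x_0,\rho)\subset B(n)$ the prefactor is at most $C(\Theta n/\rho)^b$ with $b=b(d,p,q)>0$.

Let $u_*$ be the minimum in the statement. By \eqref{hk} and \eqref{doeblin},
\begin{equation}\label{L1}
\|u(t,\cdot)\|_{\uL^1(B(n/2))}\le Z:=e^{C\Theta}u_*\qquad\text{for }-n^2\le t\le-\tfrac12n^2 .
\end{equation}
On $[-n^2,-\frac12n^2]\times B(\frac n2)$ define $\varrho(t,x):=\min\{\sqrt{t+n^2},\frac n2-|x|\}$, and let $z_0=(t_0,x_0)$ maximize $\varrho^{b+d}u$. We claim that
\[
\varrho(z_0)^{b+d}u(z_0)\lesssim\Theta^bn^{b+d}Z .
\]
If $\varrho(z_0)\le2^{21}$, this holds because \eqref{L1} gives $u(z_0)\lesssim n^dZ$. Otherwise take $\rho:=\lfloor\varrho(z_0)/2\rfloor$. On $\tilde Q$ we have $\varrho\ge\varrho(z_0)/2$ and hence $u\le2^{b+d}u(z_0)$. Now \eqref{locbd} and \eqref{L1} give $u(z_0)^2\lesssim\Theta^b(n/\rho)^{b+d}u(z_0)Z$, which proves the claim. The corollary follows, since $\varrho\ge\frac n4$ on $[-\frac34n^2,-\frac12n^2]\times B(\frac n4)$.
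\end{proof}

\subsection{Proof of Theorem~\ref{T:char} and Corollary~\ref{C:2d}}

\begin{proposition}\label{P:onescale}
Let $n\ge1$ and $k\ge2$ be integers, $\gamma\in(0,1)$ and $L\ge1$. Suppose that \eqref{eosc} holds for this $n$, and that
\[
\|\omega\|_{\uL^1(B(2kn))},\quad\|\omega^{-1}\|_{\uL^1(B(2kn))},\quad1/\|\mu\|_{\uL^1(B(n))},\quad n^{-2}\max_x{\bf E}_x[\tau_{B(2kn-1)}]\ \le L .
\]
There are $N\ge1$ and $\gamma'>0$, depending only on $d,k,\gamma,L$, such that $\osc(u,Q(n))\le(1-\gamma')\osc(u,Q')$ for all $u$ caloric in $Q':=[-Nn^2,0]\times B(2kn)$.
\end{proposition}

\begin{proof}
Here constants depend on $d,k,\gamma,L$. Let $\alpha=0$, $K=B(n)$, $U=B(kn)$ and $D=B(2kn-1)$. The linear cut-off $\eta$ which is $1$ on $U$ and $0$ outside $D$ has $\En(\eta)\lesssim n^{d-2}$.

\step1 We claim that ${\rm W}(c)$ holds for some constant $c>0$. Let $u>0$ satisfy \eqref{W} and put $w:=(-\log u)_+$. Let $h\ge0$ be harmonic in $U$ with $h=w$ on $\partial U:=\{|x|=kn\}$. By Dirichlet's principle and Lemma~\ref{L:log}, $\En_U(h)\le\En_U(w)\lesssim n^{d-2}$. Hence \eqref{holder} with $q=1$ gives
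\[
\|\nabla w\|_{\uL^1(U)}+\|\nabla h\|_{\uL^1(U)}\lesssim n^{-1}.
\]
The function $w$ vanishes on a fixed proportion of $U$, so $\|w\|_{\uL^1(U)}\lesssim1$ by \eqref{sob}. The function $h-w$ vanishes on $\partial U$, so $\|h-w\|_{\uL^1(U)}\lesssim1$ by summation along lines. Thus $h(x_0)\le C_3$ for some $x_0\in K$ and a constant $C_3>0$.

Let $\pi$ be harmonic in $U$ with boundary values $\one_{\{w\le2C_3/\gamma\}}$. By the maximum principle,
\[
0\le1-\pi\le\frac{\gamma h}{2C_3}\qquad\text{and}\qquad u\ge e^{-2C_3/\gamma}\pi\ge0\qquad\text{in }U.
\]
The first relation gives $\pi(x_0)\ge1-\frac\gamma2$, and then \eqref{eosc} gives $\pi\ge\frac\gamma2$ on all of $K$. The second relation now proves the claim.

\step2 Conclusion. By Lemma~\ref{L:green}, $g_0\gtrsim n^{2-d}$ on $K\times K$. Since $\mu(K)\gtrsim n^d$, conditions (a) and (b) of \eqref{abc} hold with $T=Ln^2$ and a constant $\kappa$. By the last assertion of Proposition~\ref{P:transfer}, all three conditions hold with $s=\frac14\kappa T$ and $\frac\kappa2$ in place of $\kappa$. So there are constants $N$ and $\gamma'$ with $\mu(K)p^D_t\ge\gamma'$ on $K\times K$ for $(N-1)n^2\le t\le Nn^2$. We conclude by \eqref{doeblin}, as in Step~1 of the proof of Theorem~\ref{T:osc}.
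\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
Proposition~\ref{P:onescale} gives (E)$\Rightarrow$(P), because $Q'\subset Q(k'n)$ for $k'\ge\max\{2k,\sqrt N\}$.

Assume (P). Then \eqref{eosc} is the special case of time-independent $u$. Choose an integer $j\ge2$ with $\mu(B(n))\le\frac\gamma2\mu(B(jn))$ for all $n$. Let $D=B(kjn-1)$, $t_1=(kjn)^2$ and $u(t,\cdot):=P_{t+t_1}\one_{B(n)}$. This function is caloric in $Q(kjn)$ and takes values in $[0,1]$. Since $\sum_xu(0,x)\mu(x)\le\mu(B(n))$, we have $u(0,\cdot)\le\frac\gamma2$ at some point of $B(jn)$. By (P),
\[
{\bf P}_x[\tau_{B(n)}>t_1]\le u(0,x)\le1-\tfrac\gamma2\qquad\text{for all }x\in B(n).
\]
The Markov property yields ${\bf E}_x[\tau_{B(n)}]\le2t_1/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:2d}]
We apply Proposition~\ref{P:onescale} with $k=5$. By \cite[Theorem~2]{BS22}, in $d=2$ every solution of $\LL u=0$ in $B(4n)$ satisfies $\osc(u,B(n))\le\theta\osc(u,B(4n))$, where $\theta<1$ is an increasing function of $\|\omega\|_{\uL^1(B(4n))}\|\omega^{-1}\|_{\uL^1(B(4n))}$. This gives \eqref{eosc}. It remains to bound $h:=G_01$ for $D=B(10n-1)$.

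For $0<t<\max h$ let $U_t:=\{h>t\}$ and let $\Sigma_t$ be the set of bonds with exactly one endpoint in $U_t$. Summing $-\LL h=\mu$ over $U_t$ gives $\sum_{\Sigma_t}\omega|\nabla h|=\mu(U_t)$. By the isoperimetric inequality in $\Z^2$ and Cauchy--Schwarz,
\begin{equation}\label{iso}
16|U_t|\le|\Sigma_t|^2\le\mu(U_t)\sum_{\ee\in\Sigma_t}\frac1{\omega(\ee)|\nabla h(\ee)|}.
\end{equation}
Enumerate $D$ in order of decreasing $h$. For a bond with $\nabla h(\ee)\neq0$, let $i(\ee)$ be the index of the endpoint at which $h$ is larger. Let $\bar\mu(i)$ be the mean of the $i$ largest values of $\mu$ on $D$, which is non-increasing in $i$. If $\ee\in\Sigma_t$, then $|U_t|\ge i(\ee)$ and so $\mu(U_t)/|U_t|\le\bar\mu(i(\ee))$. Each bond belongs to $\Sigma_t$ for $t$ in an interval of length $|\nabla h(\ee)|$. Dividing \eqref{iso} by $|U_t|$ and integrating in $t$, we obtain
\[
16\max h\le\sum_{\ee:\,\nabla h(\ee)\ne0}\frac{\bar\mu(i(\ee))}{\omega(\ee)}\le C(q)\,n^2\,\|\omega^{-1}\|_{\uL^q(B(10n))}\|\mu\|_{\uL^r(B(10n))}.
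\]
The last step uses H\"older's inequality, the fact that each index occurs for at most four bonds, and Hardy's inequality $\|\bar\mu\|_{\ell^r}\le r'\|\mu\|_{\ell^r(D)}$, which is available since $r>1$.
\end{proof}

\section{Local limit theorem}

We follow the usual route from an invariance principle and equicontinuity to a local limit theorem \cite{BH09,ADS16}. The upper bound on the heat kernel, which is normally taken from a local boundedness estimate, is here derived from the oscillation decay itself.

\begin{proof}[Proof of Theorem~\ref{T:llt}]
For $z=(t,x)\in\R\times\Z^d$ write $|z|:=\max\{|t|^{1/2},|x|\}$ and $Q(z,\rho):=z+Q(\rho)$. Let $u(t,x):=p_t(0,x)$ for $t\ge0$ and $u(t,x):=0$ for $t<0$. Then $u$ is caloric in every cylinder not containing $(0,0)$. Moreover $\sum_xu(t,x)\mu(x)\le1$, and $u\le1/\mu(0)$ by symmetry. Put $S(\rho):=\sup_{|z|\ge\rho}u(z)<\infty$. In this proof constants may depend on $\mathbb P$.

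\step1 H\"older estimate. By the spatial ergodic theorem the following holds almost surely for every $\delta>0$: as $\rho\to\infty$, the averaged norms of $\omega$, $\omega^{-1}$ and $\mu$ over $B(x,\rho)$ with exponents $p,q,r$ are eventually bounded by a deterministic constant, and the mean of $\mu$ converges to $\mathbb E[\mu(0)]$, both uniformly in $|x|\le\rho/\delta$. We can therefore iterate Theorem~\ref{T:osc} or Corollary~\ref{C:2d} between the radii $\delta|z|$ and $\frac12|z|$. Note that $|z'|\ge\frac12|z|$ for $z'\in Q(z,\frac12|z|)$. We obtain constants $C,\varrho>0$ and, for each $\delta\in(0,\frac14]$, a random $N_\delta<\infty$ such that
\begin{equation}\label{hold}
\osc(u,Q(z,\delta|z|))\le C\delta^\varrho S(\tfrac12|z|)\quad\text{and}\quad\mu(B(x,\delta|z|))\ge C^{-1}(\delta|z|)^d\qquad\text{if }|z|\ge N_\delta .
\end{equation}

\step2 Upper bound. By the second bound in \eqref{hold}, $u(t,\cdot)\le C(\delta|z|)^{-d}$ at some point of $B(x,\delta|z|)$. By the first bound,
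\[
S(\rho)\le C(\delta\rho)^{-d}+C\delta^\varrho S(\tfrac\rho2)\qquad\text{for }\rho\ge N_\delta.
\]
Fix $\delta$ with $C\delta^\varrho\le2^{-d-1}$. Then $\rho^dS(\rho)\le C\delta^{-d}+\frac12(\frac\rho2)^dS(\frac\rho2)$, and iteration gives $\sup_{\rho}\rho^dS(\rho)<\infty$.

\step3 Conclusion. By Step~2 and \eqref{hold}, the functions $u_n(t,x):=n^du(n^2t,\lfloor nx\rfloor)$ are uniformly bounded and asymptotically equicontinuous on compact subsets of $(0,\infty)\times\R^d$. So every subsequence has a further subsequence converging locally uniformly to a continuous function $u_\infty$. Along it, for $t>0$ and $f\in C_c(\R^d)$, the ergodic theorem gives
\[
{\bf E}_0\bigl[f(n^{-1}X_{n^2t})\bigr]=n^{-d}\sum_yf(\tfrac yn)\,u_n(t,\tfrac yn)\,\mu(y)\to\mathbb E[\mu(0)]\int f(x)u_\infty(t,x)\,dx .
\]
By the invariance principle the left-hand side tends to $\int fk_t$. Hence $u_\infty(t,\cdot)=k_t/\mathbb E[\mu(0)]$.
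\end{proof}

\section{Optimality: Proof of Theorem~\ref{T:opt}}

\begin{proof}[Proof of Theorem~\ref{T:opt}(i)]
The rescaled walk converges to a Brownian motion with covariance $2a\,{\rm Id}$. Both functions below are caloric in $Q(n)$ and take values in $[0,1]$.

If $a\le1$, let $u(t,x):={\bf P}_x[X_{t+n^2}\cdot e_1>0]$. For large $n$, its values at $(0,\pm\lfloor\frac n8\rfloor e_1)$ differ by at least $1-Ce^{-c/a}$.

If $a\ge1$, let $u(t,x):={\bf P}_x[\tau_{B(n+1)}\le t+\frac{n^2}{64}]$. Then $u(-\frac{n^2}{64},0)=0$. As $n\to\infty$, $1-u(0,0)$ tends to the probability that the Brownian motion stays in $[-1,1]^d$ until time $\frac1{64}$, which is at most $Ce^{-ca}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}(ii)]
If $d=2$, $p\ge1$ and $\frac1p+\frac1q\ge2$, then $q\le1$. Hence the following three cases cover all non-admissible exponents.

\step1 The case $\frac1q+\frac1r\ge\frac2d$. A single trap, as in \cite{BS22,ADS16}, does not suffice on the critical line, so we nest many shallow ones.

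By Doob's inequality there is $c_0=c_0(d)\in(0,1]$ such that the walk with $\omega\equiv\mu\equiv1$ needs time at least $c_0l^2$ to move a distance $l\ge1$, with probability at least $\frac12$. Fix $J\in\mathbb N$. For $1\le j\le J$ and $n$ large set
\[
\mathcal A_j:=\{4^j\le|x|<4^{j+1}\},\qquad V_j:=J^{-1}(4^{-j}n)^d\ge1 .
\]
Put $\mu:=V_j^{1/r}$ on $\mathcal A_j$ and $\omega:=\frac{c_0}8V_j^{-1/q}$ on the bonds contained in $\mathcal A_j$. Elsewhere let $\omega=\mu=1$. Since $\omega\le1$ and $\sum_j|\mathcal A_j|V_j\lesssim n^d$, we have $A,R,M\lesssim1$ uniformly in $J$ and $n$.

Start the walk at $0$. Let $\xi_j$ be the time it needs to move a distance $4^j$ after first reaching $\{|x|=2\cdot4^j\}$. These periods are disjoint and precede the exit from $U:=B(4^{J+1})$. During the $j$-th period the walk is a simple random walk slowed down by the factor $\frac8{c_0}V_j^{1/q+1/r}$. So the $\xi_j$ are independent, and each satisfies, with probability at least $\frac12$,
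\[
\xi_j\ge8\cdot16^jV_j^{2/d}=8n^2J^{-2/d}\ge8n^2/J .
\]
By Chebyshev's inequality, this happens for at least $J/4$ indices with probability at least $1-4/J$. Hence ${\bf P}_0[\tau_U>n^2]\ge1-4/J$.

The function $u(t,x):={\bf P}_x[X_{t+n^2}\in U,\ \tau_{B(n)}>t+n^2]$ is caloric in $Q(n)$, takes values in $[0,1]$, and has $u(0,0)\ge1-4/J$. Its value at $(0,\lfloor\frac n8\rfloor e_1)$ is at most the probability that a simple random walk started at $\lfloor\frac n8\rfloor e_1$ hits $U$ before leaving $B(n)$. As $d\ge2$, this tends to zero when $n\to\infty$ with $J$ fixed. It remains to take first $J$ and then $n$ large.

\step2 The case $d\ge3$ and $\frac1p+\frac1q\ge\frac2{d-1}$. We take $\mu\equiv1$ and construct periodic conductances whose corrector is much larger than the period.

\smallskip\noindent\textit{Substep 2.1. A matrix field on the torus $\mathbb T^d$.} Let $Z>2$. Since $W^{1,d-1}(\mathbb T^{d-1})$ does not embed into $L^\infty$, there is a smooth function $\Phi$ on $\mathbb T^d$, independent of $x_d$ and of mean zero, with $\|\nabla\Phi\|_{L^{d-1}}\le1$ and $\osc\Phi>Z$. Choose $\vartheta\in[0,1]$ with $1-\vartheta\le\frac{d-1}{2p}$ and $\vartheta\le\frac{d-1}{2q}$, and define
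\[
W:=1+2|\nabla\Phi|^2,\qquad\zeta:=e_d+2\nabla\Phi,\qquad{\bf a}:=W^{1-\vartheta}\Bigl(2\,{\rm Id}-\frac{\zeta\otimes\zeta}W\Bigr).
\]
As $|\zeta|^2=2W-1$, the matrix ${\bf a}$ has the eigenvalue $\lambda_-:=W^{-\vartheta}$ in the direction $\zeta$ and $\lambda_+:=2W^{1-\vartheta}$ on $\zeta^\perp$. From $\int W^{(d-1)/2}\lesssim1$ we get
\begin{equation}\label{eig}
\|\lambda_+\|_{L^p(\mathbb T^d)}+\|\lambda_-^{-1}\|_{L^q(\mathbb T^d)}\lesssim1,
\end{equation}
uniformly in $Z$. As $\zeta\cdot(e_d+\nabla\Phi)=W$, we have ${\bf a}(e_d+\nabla\Phi)=W^{1-\vartheta}e_d$, and this field is divergence free. Thus $\Phi$ is the \emph{corrector} of ${\bf a}$, that is, the periodic mean-zero solution of $\nabla\cdot{\bf a}(e_d+\nabla\Phi)=0$.

\smallskip\noindent\textit{Substep 2.2. A scalar field.} We use the following standard facts on $G$-convergence of symmetric coefficients with fixed ellipticity bounds, see \cite{JKO94}. It is local, it follows from almost everywhere convergence, and it implies $L^2$-convergence of the correctors. Fine laminates of two scalars in equal proportions $G$-converge to the matrix given by their harmonic mean across the layers and their arithmetic mean along the layers.

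For fixed $Z$ we approximate ${\bf a}$ three times. First we freeze it on the cubes of a fine grid. Next we replace it, on each cube, by a fine laminate with normal $\zeta$ and values
\[
\sigma_\pm:=\lambda_+\pm\sqrt{\lambda_+^2-\lambda_+\lambda_-}\in[\tfrac12\lambda_-,2\lambda_+],
\]
whose arithmetic and harmonic means are $\lambda_+$ and $\lambda_-$. Finally we mollify. At each stage the correctors converge in $L^2$, and the essential oscillation is lower semicontinuous under this convergence. By \eqref{eig} we arrive at a smooth scalar $\sigma>0$ with $\|\sigma\|_{L^p}+\|\sigma^{-1}\|_{L^q}\lesssim1$ whose corrector $\phi$ is smooth and has $\osc\phi>Z$.

\smallskip\noindent\textit{Substep 2.3. Conductances.} For large $N$ let $\omega(\{x,x+e_i\}):=\sigma(x/N)$ and $n:=8N$. Then $A,R\lesssim1$. Let $\phi_N$ be $N$-periodic and such that $u:=x_d+\phi_N$ is harmonic on $\Z^d$. By Taylor's formula, $\LL(x_d+N\phi(x/N))=O(N^{-2})$, and the spectral gap of $\LL$ on the discrete torus is at least $c(\sigma)N^{-2}$. Hence, up to an additive constant, $\phi_N-N\phi(\cdot/N)$ stays bounded in $\uL^2$ as $N\to\infty$. In particular $\osc\phi_N>ZN$ for large $N$. Since $B(N)$ contains a period cell,
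\[
\frac{\osc(u,B(n/8))}{\osc(u,B(n))}\ge\frac{\osc\phi_N-2N}{\osc\phi_N+16N}\ge\frac{Z-2}{Z+16},
\]
which tends to $1$ as $Z\to\infty$.

\step3 The case $d=2$ and $p<1$. Let $\mu\equiv1$ and $n:=8N$. Set $a(j):=N^{1/p}$ for $j\in N\Z$ and $a(j):=1$ otherwise. Give the horizontal bonds at height $j$ the conductance $a(j)$, and all vertical bonds the conductance $1$. Then $A\lesssim1$ and $R\le1$.

Let $\lambda$ be the smallest positive eigenvalue of
\[
2h(j)-h(j+1)-h(j-1)=\lambda a(j)h(j)\qquad\text{on }\Z/2N\Z,
\]
and let $h$ be an eigenfunction. It changes sign. The test function $\cos(\pi j/N)$ is $a$-orthogonal to the constants and shows that $\lambda\lesssim N^{-1-1/p}$. Define $\xi>0$ by $2(\cosh\xi-1)=\lambda$. Then $u(x):=\cosh(\xi x_1)h(x_2)$ is harmonic, and
\[
\osc(u,B(n))=\cosh(\xi n)\osc h\le\cosh(\xi n)\osc(u,B(\tfrac n8)).
\]
Since $\xi^2\le\lambda$ and $p<1$, we have $\xi n\to0$ as $N\to\infty$. This completes the proof.
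\end{proof}

\end{document}
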